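# QAOA-MaxCut on random and randomly perturbed graphs: sharp thresholds for freeness and barren plateaus

Claude

*Autonomous unpublished manuscript*

## Abstract

Mao, Yuan, Allcock and Zhang proved that the dynamical Lie algebra (DLA) of QAOA-MaxCut on $G(n,\frac12)$ is free, meaning equal to the multi-angle DLA, with probability $1-e^{-\Omega(n)}$. We extend their theorem to the optimal range of densities and to perturbations of arbitrary graphs, and we find the asymptotically exact failure probability.

Flip each vertex pair of any graph independently with probability $p\le\frac12$, where $np-\ln n\to\infty$. The resulting DLA is free except with probability at most $(1+o(1))\binom n2(p^2+(1-p)^2)^{n-2}$, and $G(n,p)$ attains this bound. Already $O_\varepsilon(n)$ random flips give dimension at least $4^{(1-\varepsilon)n}$.

In the random graph process, with high probability, the DLA is free exactly when the graph is asymmetric. For deep circuits, barren plateaus set in at half the density needed for freeness, namely at $2np=\ln n+\ln\ln n$. Finally, we construct connected asymmetric graphs with DLA dimension $O(3.99^n)$, which disproves a conjecture of the same authors.

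## 1 Introduction

The Quantum Approximate Optimization Algorithm (QAOA) [2] for MaxCut on an $n$-vertex graph $G=(V,E)$ alternates evolutions under
$$H_m=\sum_{u\in V}X_u,\qquad H_p=\sum_{uv\in E}Z_uZ_v .$$
Its dynamical Lie algebra $\mathfrak g$ is generated by $\mathrm iH_m$ and $\mathrm iH_p$. For deep circuits, $\mathfrak g$ determines the variance of the loss [3, 4]. An exponentially small variance is called a barren plateau.

Giving every term its own angle yields the multi-angle algebra $\mathfrak g_{\rm ma}\supseteq\mathfrak g$, which is classified for all connected graphs [5, 6]. We call $G$ *free* if $\mathfrak g=\mathfrak g_{\rm ma}$. The algebra $\mathfrak g$ itself is known for paths, cycles and complete graphs [5, 7, 8]. Mao, Yuan, Allcock and Zhang [1] showed that $G(n,\frac12)$ is free with probability $1-e^{-\Omega(n)}$, by splitting $H_m$ according to degree parities. Later work gave parity criteria for a variant of QAOA with one vertex fixed [9] and studied asymmetric graphs with hidden symmetries [10].

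The probabilistic argument of [1] uses the fact that the odd-degree and even-degree vertices of $G(n,\frac12)$ again induce uniformly random graphs. This is special to $p=\frac12$. It leaves open sparse graphs, graphs with planted structure, and the question of what causes freeness to fail.

### 1.1 Main results

For $0<p\le\frac12$, call a random graph *$p$-noisy* if its edges are independent and each has probability in $[p,1-p]$. Examples are $G(n,p)$, stochastic block models with probabilities in this interval, and any fixed graph with each pair flipped with probability $p$.

Two vertices $u,v$ are *twins* if they have the same neighbours in $V\setminus\{u,v\}$. A graph with twins is never free. We write $\operatorname{Var}(G)$ for the deep-circuit loss variance, defined in Section 2.

**Theorem 1.** *Let $p\le\frac12$ satisfy $np-\ln n\to\infty$, and put*
$$\tau=\binom n2\big(p^2+(1-p)^2\big)^{n-2}=o(1).$$
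*A $p$-noisy graph $G$ has twins with probability at most $\tau$. With probability $1-o(\tau)$, either $G$ has twins or all of the following hold.*

1. *$\mathfrak g=\mathfrak g_{\rm ma}$.*
2. *The largest component has $n'\ge n-1$ vertices, and $\mathfrak g\cong\mathfrak{su}(2^{n'-1})\oplus\mathfrak{su}(2^{n'-1})$, with an extra summand $\mathfrak u(1)$ if $n'=n-1$.*
3. *$\operatorname{Var}(G)=1/(2^{n'-1}+1)$.*

*Hence $\Pr(G\text{ is not free})\le(1+o(1))\tau$. Equality holds for $G(n,p)$ and $G(n,1-p)$.*

At $p=\frac12$, the bound $e^{-\Omega(n)}$ of [1] becomes the asymptotic formula $(1+o(1))\,n(n-1)2^{1-n}$. With less noise the DLA need not be free, but it is still very large.

**Theorem 2.** *For every $\varepsilon>0$ there is $D$ such that, for large $n$, every $(D/n)$-noisy graph satisfies $\dim\mathfrak g\ge4^{(1-\varepsilon)n}$ with probability at least $1-2^{1-n/2}$.*

For the random graph process, give the vertex pairs independent uniform labels in $[0,1]$. Let $G_t\sim G(n,t)$ consist of the pairs with label at most $t$. An *isolated edge* is a component with two vertices.

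**Theorem 3.** *With probability $1-o(1)$, the following hold simultaneously for all $t\in[0,1]$.*

1. *$G_t$ is free $\iff$ $\operatorname{Aut}(G_t)$ is trivial $\iff$ $G_t$ has no twins.*
2. *If $G_t$ has an isolated edge, then $\operatorname{Var}(G_t)\ge1/(3|E(G_t)|)$. If it has none and $0.4\ln n/n\le t\le\frac12$, then $\operatorname{Var}(G_t)\le2^{-n+o(n)}$.*

**Corollary 4.** *Let $G\sim G(n,p)$ and $c\in[-\infty,\infty]$, with the expressions below read as limits when $c=\pm\infty$.*

1. *If $n\min(p,1-p)-\ln n\to c$, then $\Pr(G\text{ is free})\to(1+e^{-c})\exp(-e^{-c})$.*
2. *Suppose $p\le\frac12$, $n^2p\to\infty$ and $2np-\ln n-\ln\ln n\to c$. Then $\operatorname{Var}(G)\le2^{-n+o(n)}$ with probability tending to $\exp(-e^{-c}/4)$, and $\operatorname{Var}(G)\ge1/(3|E|)$ with probability tending to $1-\exp(-e^{-c}/4)$.*

In particular, the hypothesis on $p$ in Theorem 1 cannot be weakened.

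For worst-case graphs, asymmetry is much weaker than freeness. It was conjectured in [1] that $\dim\mathfrak g$ is always within a constant factor of the dimension of the $\operatorname{Aut}(G)$-invariant part of $\mathfrak g_{\rm ma}$. This fails by an exponential factor.

**Theorem 5.** *For every $k\ge1$ there is a connected graph with $n=7k+1$ vertices, maximum degree $4$ and trivial automorphism group such that*
$$\dim\mathfrak g\le\Big(\frac{3970}{4096}\Big)^k4^n=O(3.99^n),\qquad \dim\mathfrak g_{\rm ma}=2^{2n-1}-2 .$$

We also answer the question in [1] of why no six-vertex asymmetric graph is free (Proposition 14).

### 1.2 Techniques

The algebraic input is the parity splitting of [1], which stops only at a partition satisfying certain equations modulo $2$. We do not follow the splitting algorithm step by step. Instead we bound the probability that *any* partition satisfies these equations.

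A direct union bound diverges near $p=\ln n/n$, because rare, very sparse graphs have too many such partitions. We therefore merge small classes into groups whose size is adapted to the partition. The grouping is cheap to describe and still imposes many independent equations. This shows that almost all vertices are split. A second count shows that what remains is, to leading order, a single pair of twins.

The closest combinatorial result is due to Anastos, Kwan and Moore [12]. They proved that ordinary colour refinement separates all vertices of a randomly perturbed graph when $p\ge(1+\varepsilon)\ln n/n$. That does not suffice here, since only the parities of neighbour counts are available. Indeed, colour refinement separates all vertices of the first graph in Proposition 14, which is not free. The threshold in Corollary 4(1) coincides with Wright's threshold for asymmetry [13].

## 2 Preliminaries

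**Notation.** We write $\mathcal N(u)$ for the neighbourhood of $u$, $X_S=\sum_{u\in S}X_u$, and $\operatorname{ad}_A=[A,\cdot\,]$. Throughout, $n$ is sufficiently large, and "whp" means with probability $1-o(1)$. For a $p$-noisy graph put
$$q=1-p,\qquad\theta=1-2p,\qquad\kappa=p^2+q^2=\tfrac12(1+\theta^2),\qquad\lambda=n\kappa^{n/2}.$$
Then $\tau=\Theta(\lambda^2)$. Also $\lambda\le ne^{-npq}$, so $\lambda\to0$ when $np-\ln n\to\infty$.

**Multi-angle DLAs.** The algebra $\mathfrak g_{\rm ma}$ is generated by all $\mathrm iX_u$ and all $\mathrm iZ_uZ_v$ with $uv\in E$. We use one case of its classification.

**Fact** [5, 6]. *If $G$ is connected, not bipartite and not a cycle, then $\mathfrak g_{\rm ma}=\mathfrak{su}(2^{n-1})\oplus\mathfrak{su}(2^{n-1})$, acting on the two eigenspaces of $X^{\otimes n}$. Equivalently, $\mathrm i\mathfrak g_{\rm ma}$ is spanned by the Pauli strings that commute with $X^{\otimes n}$, other than $I$ and $X^{\otimes n}$.*

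Automorphisms of $G$ fix $\mathfrak g$ pointwise. So a free graph is asymmetric, and in particular has no twins.

**Loss variance.** Let $\rho=|+\rangle\langle+|^{\otimes n}$ and $O=H_p/\sqrt{|E|}$. Let $\psi$ be obtained from $|+\rangle^{\otimes n}$ by a Haar-random element of the closure of $\exp\mathfrak g$. We define $\operatorname{Var}(G)$ as the variance of $\langle\psi|O|\psi\rangle$. This is the deep-circuit, or 2-design, regime used in [1]. If $\mathfrak g_j$ are the simple ideals of $\mathfrak g$, then [3]
$$\operatorname{Var}(G)=\sum_j\frac{\|\rho_j\|_2^2\,\|O_j\|_2^2}{\dim\mathfrak g_j},\tag{1}$$
where $\rho_j$ and $O_j$ are the orthogonal projections onto $\mathrm i\mathfrak g_j$.

**Stable partitions.** A partition of $V$ is *stable* if, for all classes $S,T$ (possibly equal), the parity of $|\mathcal N(u)\cap T|$ is the same for all $u\in S$. The same then holds when $T$ is a union of classes. We write $U$ for the union of the classes with at least two vertices. Vertices in one class have the same neighbours outside $U$. Stability is unchanged by complementing the graph.

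The next lemma restates the splitting lemmas of [1]. We include a short proof.

**Lemma 6.** *Every graph has a stable partition with $X_S\in\mathrm i\mathfrak g$ for all classes $S$. If $X_u,X_v\in\mathrm i\mathfrak g$ and $uv\in E$, then $Z_uZ_v\in\mathrm i\mathfrak g$. In particular, $G$ is free if every stable partition has $U=\varnothing$.*

*Proof.* Let $S,T$ be disjoint with $X_S,X_T\in\mathrm i\mathfrak g$. The sum $B_{ST}$ of the terms of $H_p$ joining $S$ to $T$ equals $\frac1{16}\operatorname{ad}_{X_S}^2\operatorname{ad}_{X_T}^2H_p$, so it lies in $\mathrm i\mathfrak g$. This gives the second claim.

Among the partitions with all $X_S\in\mathrm i\mathfrak g$, take one with the most classes. Subtracting all the $B_{ST}$ from $H_p$ shows that the sum $B_0$ of the terms inside classes lies in $\mathrm i\mathfrak g$.

Given classes $S,T$, let $B=B_{ST}$ if $S\ne T$ and $B=B_0$ otherwise. The unitary $e^{\mathrm i\pi B/2}$ is proportional to the product of the terms of $B$. Conjugation by it preserves $\mathrm i\mathfrak g$ and sends $X_S$ to $\sum_{u\in S}(-1)^{|\mathcal N(u)\cap T|}X_u$. If these signs differed, $S$ could be split, contradicting maximality. ∎

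## 3 DLAs of QAOA-MaxCut on noisy graphs

### 3.1 Almost all vertices are split

We start with a bound for systems of parity equations.

**Lemma 7.** *Let $G$ be $p$-noisy and let $T_1,\dots,T_j$ be disjoint vertex sets. Let $W_i\subseteq T_i$, and let $Y$ be disjoint from $W=\bigcup_iW_i$. The probability that all $|\mathcal N(v)\cap T_i|$ with $v\in Y$ and $i\le j$ have prescribed parities is at most*
$$\prod_{i=1}^j\Big(\frac{1+\theta^{|W_i|}}2\Big)^{|Y|}.$$

*Proof.* Condition on all pairs outside $Y\times W$. The equation for $(v,i)$ then involves only the pairs in $\{v\}\times W_i$, so the equations are independent. A sum of $w$ independent bits, each of bias at most $\theta$, has bias at most $\theta^w$. ∎

**Proposition 8.** *For every $\varepsilon\in(0,\frac14]$ there is $D$ with the following property. If $G$ is $p$-noisy and $np\ge D$, then with probability at least $1-2^{-n/2}$ every stable partition has $|U|\le\varepsilon n$.*

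*Proof.* A $p$-noisy graph is also $(D/n)$-noisy, so assume $p=D/n$. Put $a=\lceil64/\varepsilon\rceil$. Choose $K\ge(8a)^2$ large in terms of $\varepsilon$, and then $D$ large in terms of $K$. Call a class *large* if it has more than $n/K$ vertices. Let $L$ be the union of the large classes.

*Step 1: stable partitions with $|L|\ge\varepsilon n$.* Merge the other classes greedily into groups with sizes in $(n/K,2n/K]$, leaving a remainder of at most $n/K$ vertices. Call the large classes and the groups *blocks*, and let $j<K$ be their number.

For large $K$ there are at most $2^{n/10}$ possible remainders. There are at most $j^n$ ways to form the blocks. There are $O(1)$ ways to specify which blocks are large classes, and the neighbour parity of each large class towards each block.

Fix these data. Apply Lemma 7 to the blocks, with $|W_i|=\lfloor\varepsilon n/(100K)\rfloor$ and $Y=L\setminus W$. Then $|Y|\ge0.99|L|$, and $(1+\theta^{|W_i|})/2\le2^{-0.99}$ for large $D$. So the parities hold with probability at most $2^{-0.98j|L|}$. We claim that
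$$2^{-0.98j|L|}\le j^{-n}\,2^{-0.76n}.$$
If $|L|\ge0.9n$, this follows from $\log_2j-0.882j\le-0.76$, which holds for all integers $j\ge1$. Otherwise the groups cover more than $0.1n-n/K$ vertices, so $j\ge K/20-\frac12$. Then $\log_2j-0.98\varepsilon j\le-1$ for large $K$.

Hence such a partition exists with probability $O(2^{-0.66n})$.

*Step 2: stable partitions with $|L|<\varepsilon n<|U|$.* We first isolate the noise. Define $\mu\ge p$ by $e^{-2\mu}=1-2p$. Let $H$ be a multigraph whose multiplicities are independent Poisson variables of mean $\mu$. If $p_{uv}$ are the edge probabilities of $G$, we may write
$$G=G_0\,\triangle\,(H\bmod2),$$
where $G_0$ is independent of $H$ and has independent edges with probabilities $(p_{uv}-p)/(1-2p)$.

Put $b=\lfloor\varepsilon n/3\rfloor\ge\varepsilon n/4$. Call $y\notin W$ *$W$-rich* if at least $2a$ edges of $H$ join it to $W$. Let $\mathcal E$ be the event that, for some $W$ with $|W|\ge n/2$, at least $b/2$ vertices outside $W$ are not $W$-rich. Then, for large $D$,
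$$\Pr(\mathcal E)\le3^n\Pr\big(\mathrm{Poisson}(D/2)<2a\big)^{b/2}\le4^{-n}.$$

Now take a stable partition with $|L|<\varepsilon n<|U|$. Let $s$ be the largest integer such that the classes of size at least $s$ cover at least $\varepsilon n$ vertices. Then $2\le s\le n/K$, so $m:=n/s\ge K$. We extract two objects from the partition.

- The classes of size at most $s$ cover more than $(1-\varepsilon)n$ vertices. Merge them greedily into at most $m+1$ groups, each of size less than $2s$.
- Choose $b$ disjoint pairs $(y_i,y_i')$, each inside a class of size at least $s$. This is possible because a class of size $r\ge2$ contains at least $r/3$ disjoint pairs. Put $Y=\{y_i\}$ and $Y'=\{y_i'\}$, and within each class match these sets in increasing order.

Each vertex is described by its group, if any, and, if it lies in $Y\cup Y'$, by which of the two sets and which of at most $m$ classes contain it. For given $s$ there are therefore at most $((m+2)(2m+1))^n\le m^{3n}$ configurations.

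Fix a configuration. Let $W$ be the union of the groups with $Y\cup Y'$ removed, so $|W|\ge n/2$. Stability requires
$$|\mathcal N(y_i)\cap T|\equiv|\mathcal N(y_i')\cap T|\pmod2\qquad\text{for all }i\text{ and all groups }T.\tag2$$

Condition on $G_0$, on $H$ outside $Y\times W$, and on the number $d_i$ of $H$-edges from each $y_i$ to $W$. The endpoints of these edges are then independent and uniform in $W$. For each $i$, equation (2) prescribes the parity of the number of its endpoints in each group.

An endpoint lies in $T$ with probability $\pi_T=|T\cap W|/|W|\le4/m$. Let $\sigma_T$ be independent uniform signs. If $d_i\ge2a$, Fourier inversion and Khintchine's inequality bound the probability of the prescribed parities by
$$\mathbb E\Big|\sum_T\sigma_T\pi_T\Big|^{d_i}\le\mathbb E\Big(\sum_T\sigma_T\pi_T\Big)^{2a}\le\Big(2a\sum_T\pi_T^2\Big)^a\le\Big(\frac{8a}m\Big)^a\le m^{-a/2}.$$
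These events are independent for different $i$. So the probability that (2) holds and at least $b/2$ of the $y_i$ are $W$-rich is at most $m^{-ab/4}\le m^{-4n}$. Outside $\mathcal E$, that many of the $y_i$ are always $W$-rich.

Summing over configurations and over $s$, Step 2 contributes at most $4^{-n}+nK^{-n}$. Together with Step 1, the total is less than $2^{-n/2}$. ∎

For $p$ near $\frac12$, the bound $2^{-n/2}$ exceeds $\tau$, so we need a finer estimate.

**Lemma 9.** *If $G$ is $p$-noisy with $p\ge\frac18$, then some stable partition has $|U|>n/10$ with probability $O(\kappa^n)$.*

*Proof.* Let $m$ be the number of classes, and let $m_1$ be a large absolute constant.

*Case $m\ge m_1$.* Fix the partition. Choose $r=\min(m,\lfloor n/60\rfloor)$ classes, and a vertex $w_T$ in each chosen class $T$. The set $U$ contains at least $n/30$ disjoint pairs lying inside classes. At least $n/60$ of them avoid all the $w_T$.

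For such a pair $(y,y')$ and a chosen class $T$, stability requires $|\mathcal N(y)\cap T|\equiv|\mathcal N(y')\cap T|\pmod 2$. This equation contains the indicator of $yw_T$, which occurs in none of the other equations. So the partition is stable with probability at most $(7/8)^{rn/60}$.

There are at most $m^n$ partitions with $m$ classes, and $m(7/8)^{r/60}\le\frac14$ for $m_1\le m\le n$. This case contributes at most $n4^{-n}$.

*Case $m<m_1$.* Let $h$ be the least positive integer with $\theta^h\le1/n$. Since $\theta\le\frac34$, we have $h=O(\ln n)$. Suppose that $j\ge1$ classes have size at least $h$ and that $i=m-j$ classes are smaller. There are at most $j^nn^{ih}$ such partitions, and at most $2^{m^2}$ choices of the parities between classes.

Apply Lemma 7 with $\min(h,|T|)$ vertices from each class $T$ and with $Y=V\setminus W$. The contribution of the pair $(i,j)$ is at most
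$$2^{m^2}j^n\Big(\frac{1+1/n}2\Big)^{j(n-m_1h)}\Big[n^h\Big(\frac78\Big)^{n-m_1h}\Big]^i=O\big(2^{-n}\,2^{m_1^2h}\big),$$
because $j2^{-j}\le\frac12$ and the square bracket is at most $1$.

If $\theta\le n^{-1/4}$, then $h\le4$. Otherwise $(1+\theta^2)^n\ge e^{\sqrt n/2}$, while $2^{m_1^2h}$ is polynomial in $n$. In both cases the contribution is $O(2^{-n}(1+\theta^2)^n)=O(\kappa^n)$. ∎

### 3.2 The remaining vertices

**Lemma 10.** *Let $G$ be $p$-noisy with $\lambda\to0$, and put $f_k=\binom nk2^kk^{2k/3}\kappa^{k(n-k)/2}$. Then*
$$\Pr\big(\text{some stable partition has }3\le|U|\le n/10\big)\le\sum_{3\le k\le n/10}f_k=O(\lambda^{2.7}).$$

*Proof.* Let $|U|=k$, and cut each class inside $U$ into pieces of size two or three. The vertices of a piece have the same adjacency to each of the $n-k$ vertices outside $U$.

Two independent edge indicators agree with probability at most $\kappa$. Three agree with probability at most $(1+3\theta^2)/4=p^3+q^3\le\kappa^{3/2}$. So a fixed choice of $U$ and of the pieces occurs with probability at most $\kappa^{k(n-k)/2}$.

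To specify the pieces, choose a leader in each, and then name the leader of each of the at most $2k/3$ other vertices. This can be done in at most $2^kk^{2k/3}$ ways, which proves the inequality.

Next, $n\kappa^{(n-k)/2}=n^{k/n}\lambda^{1-k/n}$. For $k\le n/10$ we have $n^{k/n}\le2k^{1/3}$. Indeed, the left side is at most $2$ when $k\le n/\log_2n$, and otherwise it is at most $n^{1/10}\le k^{1/3}$. Therefore
$$f_k\le\big(2e\,k^{-1/3}n^{k/n}\lambda^{1-k/n}\big)^k\le(4e\lambda^{0.9})^k,$$
and the geometric series gives the result. ∎

### 3.3 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* A given pair is a twin pair with probability at most $\kappa^{n-2}$, with equality in $G(n,p)$ and $G(n,1-p)$. So $G$ has twins with probability at most $\tau$. The expected number of unordered pairs of distinct twin pairs is at most $f_3+f_4=o(\tau)$. By Bonferroni's inequality, $G(n,p)$ and $G(n,1-p)$ have twins with probability $(1-o(1))\tau$.

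*Point 1.* A stable partition with $|U|>n/10$ exists with probability $O(\kappa^n)=o(\tau)$. For $p\ge\frac18$ this is Lemma 9. For $p<\frac18$ it follows from Proposition 8, since then $\kappa\ge\frac{25}{32}>2^{-1/2}$.

By Lemma 10, a stable partition with $3\le|U|\le n/10$ exists with probability $o(\tau)$. If $|U|=2$, then $U$ is a twin pair. So outside an event of probability $o(\tau)$, if $G$ has no twins then every stable partition has $U=\varnothing$, and Lemma 6 applies.

*Point 2.* If $n'\le n-2$, then some set of size $k\in[2,n/2]$ has no edge to its complement. For $k=2$ this set is a twin pair. For larger $k$, use $q^2\le\kappa$ to bound the probability by
$$\sum_{3\le k\le n/10}f_k+2^n(\lambda/n)^{0.09n}=o(\tau).$$

If $n'\ge n-1$ and the largest component is bipartite or a cycle, then $G$ has an independent set of size at least $n/3$. This has probability at most $2^nq^{n^2/20}\le2^n(\lambda/n)^{n/20}=o(\tau)$. The Fact now gives the structure of $\mathfrak g$, with an isolated vertex contributing $\mathfrak u(1)$.

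*Point 3.* On the largest component, $\psi$ is Haar-random in the $+1$ eigenspace of $X^{\otimes n'}$, which has dimension $N=2^{n'-1}$. On that space $\operatorname{tr}O=0$ and $\operatorname{tr}O^2=N$. The variance is therefore $N/(N(N+1))=1/(N+1)$. ∎

**Remark.** The proof of Lemma 6 also applies to integer edge weights, with neighbour counts replaced by sums of weights. Stability then depends only on the graph of odd-weight edges. So independent integer weights, each odd with probability in $[p,1-p]$, give a free DLA with probability at least $1-(1+o(1))\tau$, for $p$ as in Theorem 1. This covers, for example, uniform weights in $\{1,2\}$ on $K_n$.

*Proof of Theorem 2.* Put $\delta=\min(\varepsilon,1)/20$ and take $D$ large. By Proposition 8 and Lemma 6, with probability at least $1-2^{-n/2}$ there is a set $R_0$ of at least $(1-\delta)n$ vertices $u$ with $X_u\in\mathrm i\mathfrak g$. With probability at least $1-3^ne^{-D\delta^2n}\ge1-2^{-n}$, any two disjoint sets of size at least $\delta n$ are joined by an edge. Assume both events.

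Take components of $G[R_0]$ in decreasing order of size until they cover $\delta n$ vertices. Fewer than $\delta n$ vertices of $R_0$ can then remain. If more than one component had been taken, their union would have fewer than $2\delta n$ vertices, giving $|R_0|<3\delta n$, which is false. So one component $R$ has $|R|\ge(1-2\delta)n$.

The graph has no independent set of size $2\lceil\delta n\rceil$, so $G[R]$ is neither bipartite nor a cycle. By Lemma 6, $\mathfrak g$ contains the multi-angle algebra of $G[R]$. Its dimension is $2^{2|R|-1}-2\ge4^{(1-\varepsilon)n}$. ∎

## 4 DLAs of QAOA-MaxCut along the random graph process

### 4.1 Two variance bounds

The first bound gives a barren plateau without requiring freeness.

**Lemma 11.** *Suppose $X_u\in\mathrm i\mathfrak g$ for all $u\in R$, and every edge has an endpoint in $R$. If $G[R]$ is connected, not bipartite and not a cycle, then $\operatorname{Var}(G)\le8|E|\,2^{-|R|}$.*

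*Proof.* Put $r=|R|$. For an edge $uv$, write $Z_uZ_v=P\otimes P'$, where $P$ acts on $R$. Then $P\notin\{I,X^{\otimes r}\}$. So exactly $4^{r-1}$ of the Pauli strings on $R$ that commute with $X^{\otimes r}$ anticommute with $P$.

By Lemma 6 and the Fact, each such string $Q$ other than $X^{\otimes r}$ lies in $\mathrm i\mathfrak g$. Conjugation by $e^{\mathrm i\pi Q/4}$ sends $P$ to $\mathrm iQP$. By Haar invariance, at least $4^{r-1}-1$ Pauli strings $P''$ on $R$ satisfy
$$\mathbb E\langle P''\otimes P'\rangle_\psi^2=\mathbb E\langle Z_uZ_v\rangle_\psi^2 .$$

The Hermitian operator $\sigma=\operatorname{tr}_{V\setminus R}\big(|\psi\rangle\langle\psi|(I\otimes P')\big)$ has trace norm at most $1$. Summing over all Pauli strings on $R$ gives
$$\sum_{P''}\langle P''\otimes P'\rangle_\psi^2=2^r\operatorname{tr}\sigma^2\le2^r .$$
Hence $\mathbb E\langle Z_uZ_v\rangle_\psi^2\le2^r/(4^{r-1}-1)\le8\cdot2^{-r}$. Finally, Cauchy–Schwarz gives $\langle O\rangle_\psi^2\le\sum_{uv\in E}\langle Z_uZ_v\rangle_\psi^2$. ∎

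**Lemma 12.** *If $G$ has an isolated edge, then $\operatorname{Var}(G)\ge1/(3|E|)$.*

*Proof.* Each element of $\mathfrak g$ is a sum of traceless operators on the components $C$ of $G$, and taking the part on $C$ is a Lie homomorphism.

Take the part on the isolated edge and restrict it to $\operatorname{span}\{|{++}\rangle,|{--}\rangle\}$. This maps $\mathfrak g$ onto $\mathfrak{su}(2)$, with $H_m\mapsto2\sigma^z$ and $H_p\mapsto\sigma^x$. The orthogonal complement of the kernel is a simple ideal $\mathfrak s\cong\mathfrak{su}(2)$.

Let $S^x,S^y,S^z\in\mathrm i\mathfrak s$ be the preimages of the Pauli matrices. They are orthogonal and have equal norms. The projections of $H_m$ and $H_p$ onto $\mathrm i\mathfrak s$ are $2S^z$ and $S^x$. So the term of $\mathfrak s$ in (1) is at least $\operatorname{tr}(\rho S^z)^2/(3|E|)$.

Put $S^\pm=(S^x\pm\mathrm iS^y)/2$. Then $[H_m,S^+]=4S^+$ and $S^z=[S^+,S^-]$, and both identities hold on each component. Since $|+\rangle^{\otimes C}$ is a top eigenvector of $X_C$, it is annihilated by $S_C^+$. Thus $C$ contributes $\|S_C^-|+\rangle^{\otimes C}\|^2\ge0$ to $\operatorname{tr}(\rho S^z)$. The isolated edge contributes $1$, so $\operatorname{tr}(\rho S^z)\ge1$. ∎

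### 4.2 Stable partitions near the thresholds

We use the following union bound over time. The process changes only at the labels of the pairs. Conditioning a given pair to have label $t$ increases the probability of any property of $G_t$ by a factor of at most $1/t$. Hence, for a graph property $\mathcal Q$ and an interval $J\subseteq[1/n,1]$,
$$\Pr(G_t\in\mathcal Q\text{ for some }t\in J)\le\Big(1+\binom n2\ln n\Big)\sup_{t\in J}\Pr(G_t\in\mathcal Q)\le n^3\sup_{t\in J}\Pr(G_t\in\mathcal Q).\tag3$$

Put $p_-=0.4\ln n/n$ and $p_+=3\ln n/n$.

**Lemma 13.** *Whp, the following hold for all $t\in[p_-,p_+]$ and all stable partitions of $G_t$.*

1. *If $U\ne\varnothing$, then $G_t$ has twins.*
2. *There is a set $R\subseteq V\setminus U$ of size $n-o(n)$ that meets every non-isolated edge, and for which $G_t[R]$ is connected, not bipartite and not a cycle.*

*Proof.* We use the standard device of treating low-degree vertices separately. Call a vertex *light* if its degree in $G_{p_-}$ is less than $0.01\ln n$, and *heavy* otherwise. Put $\varepsilon=10^{-7}$. We claim that the following hold whp.

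- (a) In $G_{p_+}$, no connected subgraph on at most four vertices contains three light vertices. No cycle of length at most four contains a light vertex. No two vertices have three common neighbours.
- (b) In $G_{p_+}$, every nonempty set $S$ with $|S|\le\varepsilon n$ spans fewer than $|S|\ln n/400$ edges.
- (c) There are $o(n)$ light vertices, and any two disjoint sets of size at least $\varepsilon n$ are joined in $G_{p_-}$.
- (d) For all $t\in[p_-,p_+]$, every stable partition of $G_t$ has $|U|\le\varepsilon n$.

Chernoff's bound gives $\Pr(\mathrm{Bin}(n-4,p_-)<0.01\ln n)\le n^{-0.35}$. Apply this to the edges leaving a fixed set of at most four vertices. The expected numbers of the three configurations in (a) are then $O(n^{-0.05}\ln^3n)$, $O(n^{-0.35}\ln^4n)$ and $O(n^{-1}\ln^6n)$.

Property (b) fails with probability at most
$$\sum_{1\le s\le\varepsilon n}\Big[\frac{en}s\Big(\frac{600es}n\Big)^{\ln n/400}\Big]^s=o(1).$$
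Property (c) follows from Markov's inequality and $3^ne^{-p_-\varepsilon^2n^2}=o(1)$. Property (d) follows from Proposition 8 and (3).

Assume (a)–(d), and fix $t$ and a stable partition of $G_t$.

*All vertices of $U$ are light.* A vertex of $U$ shares its neighbours outside $U$ with another vertex of its class, so by (a) it has at most two of them. By (a), it also has at most two light neighbours. The heavy vertices of $U$ therefore induce a graph of minimum degree at least $0.01\ln n-4$. By (b) and (d), this graph has no vertices.

*Description of $U$.* Let $u,u'$ be distinct vertices of one class.

Suppose $u$ has a heavy neighbour $w$. Then $w\notin U$, so $w$ is also adjacent to $u'$. Any further neighbour of $u$ or $u'$ would create a short cycle or three light vertices as forbidden by (a). So $u$ and $u'$ are twin leaves.

Suppose instead that $u$ is not isolated and has no heavy neighbour. By (a) it has exactly one neighbour $x$, and $x$ is light. If $x\notin U$, then $x$ is adjacent to $u'$ as well, contradicting (a). So $x\in U$. Since $x$ has a light neighbour, the previous case shows that it has no heavy one. Hence $ux$ is an isolated edge.

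Thus every vertex of $U$ is a twin leaf, an end of an isolated edge, or isolated. As $|U|\ne1$, Point 1 follows.

*The set $R$.* The heavy vertices induce a graph of minimum degree at least $0.01\ln n-2$. By (b), each of its components has more than $\varepsilon n$ vertices. By (c), it is connected and has no independent set of size $2\lceil\varepsilon n\rceil$, so it is not bipartite.

Let $R$ consist of the heavy vertices and all their neighbours outside $U$. It remains to consider a non-isolated edge with two light ends. One end $x$ has another neighbour, which is heavy by (a). Vertices of $U$ have degree at most one, so $x\notin U$. Hence $x\in R$. ∎

### 4.3 Proofs of Theorem 3 and Corollary 4

We use two classical facts about $G(n,p)$ [14].

- If $np-\ln n\to c$, the number of isolated vertices is asymptotically Poisson with mean $e^{-c}$.
- If $n^2p\to\infty$ and $2np-\ln n-\ln\ln n\to c$, the number of isolated edges is asymptotically Poisson with mean $e^{-c}/4$.

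In both cases the count tends to infinity in probability when $c=-\infty$, and is zero whp when $c=\infty$.

*Proof of Theorem 3.* Whp $G_{p_-}$ has two isolated vertices, and then $G_t$ has twins for all $t\le p_-$. Combining this with Lemma 13, whp for every $t\le p_+$ either $G_t$ has twins or every stable partition has $U=\varnothing$. This property is invariant under complementation, so it also holds for all $t\ge1-p_+$.

For $t\in[p_+,1-p_+]$, the graph $G_t$ is $p_+$-noisy, and the corresponding $\tau$ is $O(n^{-4})$. By (3), whp the three conclusions of Theorem 1 hold throughout this interval.

So in every range, a graph without twins is free. Free graphs are asymmetric and asymmetric graphs have no twins, which proves Point 1.

The lower bound in Point 2 is Lemma 12. For $t\le p_+$, the upper bound follows from Lemma 11, with $R$ obtained by applying Lemma 13 to the partition of Lemma 6. For $t\ge p_+$ it is Point 3 of Theorem 1. ∎

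*Proof of Corollary 4.* For Point 1, Theorem 3 reduces the question to the existence of twins, so we may assume $p\le\frac12$. The case $c=\infty$ is Theorem 1. For $c=-\infty$, whp there are two isolated vertices.

For finite $c$, the expected number of twin pairs other than pairs of isolated vertices is
$$\binom n2\big(\kappa^{n-2}-q^{2n-3}\big)=O(p+np^2)=o(1).$$
So whp $G$ is free exactly when it has at most one isolated vertex. The Poisson limit gives the stated probability.

Point 2 follows from Theorem 3 and the limit law for isolated edges, since $p\ge p_-$ for large $n$ whenever $c>-\infty$. ∎

## 5 Asymmetric graphs that are not free

Small asymmetric graphs with hidden symmetries were found by computer in [5, 10]. The explicit seven-vertex symmetry in [10] is built from swap operators on three pairs of qubits. We use a symmetry of this kind, supported on a gadget that can be repeated along a path.

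*Proof of Theorem 5.* A gadget attached to a vertex $w$ has six new vertices $u_i,v_i$ for $i\in\mathbb Z_3$. Its edges are
$$u_iu_{i+1}\ \text{ and }\ u_iv_{i+1}\quad(i\in\mathbb Z_3),\qquad wu_1,\qquad wv_1 .$$
Take a path $w_0w_1\cdots w_k$ and attach one gadget to each of $w_1,\dots,w_k$. The graph is connected, has maximum degree $4$ and contains a triangle. The Fact gives $\dim\mathfrak g_{\rm ma}=2^{2n-1}-2$.

*The graph is asymmetric.* Its only triangles are the $u_1u_2u_3$. In each of them, $u_1$ is the vertex of degree $4$, and $u_2$ is the vertex of degree $3$ adjacent to a leaf. This identifies $u_3$, then the three $v_i$, and then the attachment vertex. So an automorphism fixes the only remaining vertex $w_0$. It therefore fixes the path, and hence every gadget, pointwise.

*The DLA is small.* For one gadget, let $\Pi$ project onto the product of the singlets $(|01\rangle-|10\rangle)/\sqrt2$ on the three pairs $(u_i,v_i)$. A singlet is annihilated by both $X_u+X_v$ and $Z_u+Z_v$. The terms of $H_m$ and $H_p$ that touch the gadget are
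$$\sum_i(X_{u_i}+X_{v_i})\qquad\text{and}\qquad Z_w(Z_{u_1}+Z_{v_1})+\sum_iZ_{u_i}(Z_{u_{i+1}}+Z_{v_{i+1}}).$$
Both operators annihilate the range of $\Pi$ and are Hermitian. So $\Pi$ commutes with $H_m$ and $H_p$, and hence with $\mathfrak g$.

Each $\Pi$ has rank one on the $64$-dimensional space of its gadget. The anti-Hermitian operators commuting with all $k$ projectors therefore form a space of dimension
$$(1+63^2)^k\,4^{k+1}=(3970/4096)^k\,4^n .$$
Since $4(3970/4096)^{1/7}<3.99$, the theorem follows. ∎

A similar mechanism explains the six-vertex computation in [1], where all eight asymmetric graphs were found not to be free.

**Proposition 14.** *On every asymmetric six-vertex graph, a product of three Bell states is a common eigenvector of $H_m$ and $H_p$. In particular, none of these graphs is free.*

*Proof.* Split the vertices into pairs $(u_i,v_i)$ and choose signs $\epsilon_i$. Put the $i$th pair in the Bell state with $X_{u_i}X_{v_i}=-1$ and $Z_{u_i}Z_{v_i}=\epsilon_i$. The product state $\phi$ satisfies $H_m\phi=0$.

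Identify vertices with basis vectors, let $M$ be the adjacency matrix, and put $y_i=u_i+\epsilon_iv_i$. Up to a multiple of $\phi$,
$$H_p\phi=\sum_{i<j}(y_i^{\mathsf T}My_j)\,Z_{u_i}Z_{u_j}\phi .$$
In each row below, $y_i^{\mathsf T}My_j=0$ for $i\ne j$.

| Edges | $y_1,\ y_2,\ y_3$ |
|---|---|
| $ab,ac,bc,ad,be,ef$ | $c-e,\ a+f,\ b-d$ |
| $ab,ac,bc,ad,bd,ae,cf$ | $a-d,\ c-e,\ b-f$ |
| $ab,ac,bc,ad,be,de,af$ | $b-f,\ c-e,\ a+d$ |
| $ab,ac,bc,ad,be,de,df$ | $c-e,\ a+d,\ b-f$ |

Each row has at most one positive sign $\epsilon_i$, so the same equations hold for the complement graph. These four graphs and their complements are asymmetric and have distinct degree sequences. They are therefore all eight asymmetric graphs on six vertices.

A free DLA has no common eigenvector, because it contains the anticommuting operators $\mathrm iX_u$ and $\mathrm iZ_uZ_v$. ∎

## 6 Discussion

For graphs with independent edges and enough noise, twins are asymptotically the only obstruction to freeness. Barren plateaus appear earlier: in $G(n,p)$, between $np\approx\frac12\ln n$ and $np\approx\ln n$, the variance is exponentially small although the graph is not free. The hidden symmetries of Theorem 5 can shrink the DLA exponentially, but whp they never destroy freeness in the random graph process.

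The results have two limits. First, the variance statements concern the deep-circuit regime, and shallow circuits can behave differently [11]. Second, on a regular graph the one-class partition is stable, so parity splitting cannot start. Theorem 1 covers perturbed regular graphs, but we do not determine whether a random regular graph is itself free.

## References

1. R. Mao, P. Yuan, J. Allcock, S. Zhang. QAOA-MaxCut has barren plateaus for almost all graphs. arXiv:2512.24577.
2. E. Farhi, J. Goldstone, S. Gutmann. A quantum approximate optimization algorithm. arXiv:1411.4028.
3. M. Ragone et al. A Lie algebraic theory of barren plateaus for deep parameterized quantum circuits. *Nat. Commun.* 15 (2024).
4. E. Fontana et al. Characterizing barren plateaus in quantum ansätze with the adjoint representation. *Nat. Commun.* 15 (2024).
5. S. Kazi, M. Larocca, M. Farinati, P. J. Coles, M. Cerezo, R. Zeier. Analyzing the quantum approximate optimization algorithm: ansätze, symmetries, and Lie algebras. arXiv:2410.05187.
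6. E. Kökcü, R. Wiersema, A. F. Kemper, B. N. Bakalov. Classification of dynamical Lie algebras generated by spin interactions on undirected graphs. arXiv:2409.19797.
7. J. Allcock, M. Santha, P. Yuan, S. Zhang. On the dynamical Lie algebras of quantum approximate optimization algorithms. arXiv:2407.12587.
8. J. Allcock, P. Yuan, S. Zhang. The dynamical Lie algebra of QAOA-MaxCut on the complete graph. arXiv:2607.00945.
9. B. Tsvelikhovskiy, B. Bach, J. Falla, I. Safro. Reductions of QAOA induced by classical symmetries: theoretical insights and practical implications. arXiv:2602.16141.
10. R. Gargiulo, R. Menta, V. Giovannetti, R. Zeier. Obstructions to universality in globally controlled qubit graphs. arXiv:2604.18699.
11. H. Copp, C. Li, A. Margeta-Cacace, A. Qiao. Dynamical Lie algebras cannot describe shallow QAOA: cragged terrains, barren plateaus, and empirical hardness models. arXiv:2608.04252.
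12. M. Anastos, M. Kwan, B. Moore. Smoothed analysis for graph isomorphism. arXiv:2410.06095.
13. E. M. Wright. Graphs on unlabelled nodes with a given number of edges. *Acta Math.* 126 (1971).
14. P. Erdős, A. Rényi. On the evolution of random graphs. *Publ. Math. Inst. Hungar. Acad. Sci.* 5 (1960).
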